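# Octahedral holonomy of a knot complement from the orbit of one point

Claude

*Autonomous unpublished manuscript*

**Abstract.** A solution to the hyperbolicity equations in the segment variables of a knot diagram determines a boundary parabolic representation of the knot group. H. Kim, S. Kim and S. Yoon found explicit formulas for its Wirtinger generators and its cusp shape by developing the octahedra along the longitude. We prove both formulas by one short induction, which follows a single point of the Riemann sphere and uses only the under-crossings. The developing is replaced by the fact that a Möbius transformation commuting with $\zeta\mapsto\zeta+1$ is a translation. The proof applies to every knot diagram and every solution.

## 1. Introduction

A knot diagram with $N$ crossings decomposes the knot complement, minus two points $p^\pm$, into $N$ ideal octahedra ([DT], [We]). Yokota [Yok] and Cho–Kim–Kim [CKK] wrote the hyperbolicity equations of this decomposition in variables attached to the segments of the diagram. By W. Thurston's construction each solution has a holonomy representation $\rho$. The main theorem of Kim–Kim–Yoon [KKY1, Theorem 5.8] expresses the $\rho$-image of each Wirtinger generator in these variables. Its companion [KKY1, Theorem 5.14] does the same for the longitude.

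The original proof lays out $2N$ copies of the octahedra along the longitude. It computes the displacement between neighboring copies for four types of segment, and then compares the Wirtinger generators with auxiliary loops running along this chain. The sequel [KKY2] starts from the same developing, constructs Ptolemy coordinates, and obtains formulas with one term for each under-crossing. There are two other diagrammatic descriptions of the holonomy. Thistlethwaite and Tsvietkova [TT], from whose work the labels come, push the Wirtinger loops onto the cusp torus and the crossing arcs. McPhail-Snyder ([MS1], [MS2]) represents a groupoid with a base point in every region.

In this paper we show that the chain of octahedra need not be constructed. The natural base point of the Wirtinger presentation is $p^+$, which is a vertex of every octahedron. Each octahedron therefore has a preferred lift, and two Wirtinger generators act on this lift in an evident way. A partial longitude conjugates one of them to the fixed meridian $\zeta\mapsto\zeta+1$. This determines the image of the lift under the partial longitude up to a translation, and the image of the base point determines the translation. We never compute the relative position of two glued octahedra, and we need no Ptolemy coordinates or groupoid relations.

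Several ingredients have appeared before. The action of meridians on the edges of an octahedron is observed in [KKY1, Lemma 5.2, Remark 5.11], and our Lemma 3.4 is a version of it based at $p^+$. An auxiliary point playing the role of $p^+$ is used by Inoue–Kabaya [IK] and Cho [Cho] to pass from representations to shapes. The longitude word is applied to a vector in [CKKY] to compute an obstruction class. What we add is the centralizer argument in the proof of Theorem 3.5, which replaces the developing.

Section 2 recalls the setting common to all proofs, Section 3 contains the proof, and Section 4 gives two examples. We take as known the octahedral decomposition, Thurston's construction (which defines $\rho$), and the Wirtinger presentation with its longitude word. No result of [KKY1] or [KKY2] is assumed.

## 2. Preliminaries: octahedra and segment variables

### 2.1. The octahedral decomposition

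Let $D$ be an oriented diagram of a knot $K$ with crossings $c_1,\dots,c_N$, and let $M=S^3\setminus K$. A *segment* is an edge of $D$ regarded as a 4-valent graph. An *over-arc* runs from one under-passage to the next, and an *under-arc* runs from one over-passage to the next.

**Notation.** At a crossing $c_k$, let $a,c$ be the incoming and outgoing segments of the over-strand, and let $b,d$ be those of the under-strand. The sign $e_k$ is $+1$ when the under-strand passes from the right of the over-strand to its left.

A segment $s$ has two *ends*, its tail and its head. Each is an *over-end* or an *under-end*. At an end, let $l$ and $r$ be the segments of the other strand lying to the left and to the right of $s$. For $e_k=1$ we have $(l,r)=(d,b)$ at the over-ends and $(l,r)=(a,c)$ at the under-ends. For $e_k=-1$ both pairs are reversed.

Let $p^+$ and $p^-$ be points above and below the diagram. Between the strands at $c_k$ place an octahedron $o_k$. Its top vertex $v_T$ is on the over-strand, its bottom vertex $v_B$ is on the under-strand, and its side vertices $v_a,v_b,v_c,v_d$ point toward the four segments.

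- Pull $v_b,v_d$ up to $p^+$, identifying the edges $v_Tv_b$ and $v_Tv_d$ above the over-strand.
- Pull $v_a,v_c$ down to $p^-$, identifying the edges $v_Bv_a$ and $v_Bv_c$ below the under-strand.

An end of a segment $s$ has a *left face* $v_*v_sv_l$ and a *right face* $v_*v_sv_r$, where $*=T$ at an over-end and $*=B$ at an under-end. Each face has one vertex on $K$, one at $p^+$ and one at $p^-$. Glue the two left faces of $s$ to each other, and likewise the two right faces, matching vertices of the same kind. With the vertices on $K$ removed, the result is $M$ ([We], [CKK, §3]).

The *central edge* $v_Tv_B$ divides $o_k$ into four tetrahedra, giving the four-term triangulation $\mathcal T_{4D}$. The remaining edges are vertical. There is one from $p^+$ to $p^-$ through each region, one from $p^+$ down to each over-arc, and one from $p^-$ up to each under-arc.

### 2.2. Segment variables

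Assign $z_s\in\mathbb C\setminus\{0\}$ to each segment $s$, and give the vertices $v_T,v_B,v_a,v_b,v_c,v_d$ of $o_k$ the coordinates $\infty,0,z_a,z_b,z_c,z_d$. At an over-end we use the coordinate $x=z$, and at an under-end we use $x=1/z$. In either case the vertex $v_*$ lies at $x=\infty$. For an end of $s$ put
$$h=\frac{x_s-x_l}{x_s-x_r}.$$

**Definition 2.1.** The tuple $z$ is a *boundary parabolic solution* if segments sharing a corner have distinct variables and
$$h(\text{tail of }s)=h(\text{head of }s)\qquad\text{for every segment } s. \tag{1}$$

Written out for the four types of segment, (1) is the system of hyperbolicity equations in [KKY1, §4.2]. We fix a solution from now on.

We have $z_l\ne z_r$, equivalently $h\neq1$, at every end. Indeed, the equality $z_l=z_r$ would propagate along the whole knot by (1). Then $z_a=z_c$ and $z_b=z_d$ at every crossing, so all the variables would be equal, contrary to Definition 2.1.

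### 2.3. Thurston's construction

Regard the universal cover of $M$ as the set of classes of paths starting at $p^+$. Let $\tilde p$ be the constant path, and let $\pi_1(M,p^+)$ act on the left. The octahedra lift to this cover, and we count their ideal vertices among their vertices.

In the coordinates above, each face gluing is realized by a unique Möbius transformation. *Thurston's gluing equation* at an edge says that the composite of these transformations around the edge is the identity. Equivalently, its multiplier, which is the product of the cross-ratios around the edge, equals $1$.

If this holds at every edge, Thurston's construction ([Th, Chapter 4], [Yos], [ST]) gives a homomorphism $\rho:\pi_1(M,p^+)\to\mathrm{PSL}(2,\mathbb C)$ and a $\rho$-equivariant map $\mathcal D$ from the lifted vertices to $\mathbb C\cup\{\infty\}$. For each lift of each $o_k$ there is a Möbius transformation $F$ with
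$$\mathcal D(v_T)=F(\infty),\qquad \mathcal D(v_B)=F(0),\qquad \mathcal D(v_s)=F(z_s)\quad(s=a,b,c,d). \tag{2}$$
The pair $(\mathcal D,\rho)$ is unique up to the action of $\mathrm{PSL}(2,\mathbb C)$, and $\rho$ is called the *holonomy* of $z$.

The next fact is known ([CKK, Proposition 1.1]). We include a proof for completeness.

**Proposition 2.2.** *A boundary parabolic solution satisfies the gluing equations, and its holonomy sends each meridian to a parabolic element or the identity.*

*Proof.* The equation at a central edge holds because its four tetrahedra share one system of coordinates. At a corner of a region between consecutive segments $s,s'$, the cross-ratio is $z_{s'}/z_s$. These ratios multiply to $1$ around the region.

In the coordinates $x$, the gluings are affine maps. At an end, $h$ is the ratio of the values of $x(p^+)-x(p^-)$ on the left and right faces. So (1) says that the left and right gluings of a segment have the same multiplier.

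A loop around the edge of an over- or under-arc goes out through the left faces of that arc and returns through the right faces. Its multiplier is therefore $1$. The same is true of the loop through the two faces of a segment with one over-end and one under-end. This loop is a meridian, and all oriented meridians are conjugate. ∎

## 3. Holonomy representation

Travel along $D$, starting from the over-passage at $c_1$. Let $c_{k_1},\dots,c_{k_N}$ be the crossings in the order in which we pass under them. We write $\tau_t$ for the translation $\zeta\mapsto\zeta+t$.

### 3.1. Segment and crossing labels

**Definition 3.1** ([KKY1, §5]). The *segment label* of $s$ is $\sigma_s=u(\text{tail of }s)-u(\text{head of }s)$, where
$$u=\frac{z_s}{z_l-z_r}\ \text{ at an over-end},\qquad u=\frac{z_l}{z_l-z_r}\ \text{ at an under-end}.$$
Let $\Sigma_{k_n}$ be the sum of the labels of the segments traveled before passing under $c_{k_n}$. Let $\Sigma_\circ$ be the sum of all segment labels. The *crossing label* of $c_k$ is
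$$\Lambda_k=(z_d-z_b)\left(\frac1{z_c}-\frac1{z_a}\right).$$

**Remark 3.2.** Definition 5.3 of [KKY1] lists the four types of segment separately. In the arXiv text, the two lines for non-alternating segments have misprinted subscripts. The rule above is the one needed for the crossing-by-crossing sum in [KKY1, Corollary 5.15]. Example 4.2 shows that the correction is necessary.

To each crossing $c_k$ we attach the Möbius transformation
$$\psi_k(\zeta)=\frac{e_k}{(1/z_c-1/z_a)\,\zeta}.$$
It satisfies $\psi_k(0)=\infty$ and $\psi_k(z_c)-\psi_k(z_a)=e_k$. Let $t_0$ be the value of $z_r/(z_l-z_r)$ at the over-ends at $c_1$, and put
$$t_n=t_{n-1}+\psi_{k_n}(z_d)-\psi_{k_n}(z_b),$$
where $b$ and $d$ are taken at $c_{k_n}$.

**Lemma 3.3.** *We have $\Sigma_{k_n}=t_{n-1}-\psi_{k_n}(z_b)$ and $\Sigma_\circ=t_N-t_0$.*

*Proof.* By (1), the labels do not change if we replace $u$ by
$$u+\frac1{h-1}=u+\frac{x_s-x_r}{x_r-x_l}.$$
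At an over-end this equals $z_r/(z_l-z_r)$, which does not involve $z_s$. Hence the two terms at each over-passage cancel when the labels are summed. At an under-end we have $u=x_r/(x_r-x_l)$, so the new value is $x_s/(x_r-x_l)=\psi_k(z_s)$. Summing gives both formulas. ∎

### 3.2. Two generators at a crossing

Let $m_k$ and $\widehat m_k$ be the right-handed Wirtinger generators, based at $p^+$, of the over-strand and of the incoming under-segment $b$ at $c_k$. Put $P=\mathcal D(\tilde p)$.

**Lemma 3.4.** *For each crossing $c_k$ there is a Möbius transformation $F_k$ such that*
$$F_k(z_b)=P,\qquad F_k^{-1}\rho(m_k)F_k=\tau_{e_k(z_d-z_b)},\qquad F_k^{-1}\rho(\widehat m_k)F_k=\psi_k^{-1}\tau_1\psi_k .$$

*Proof.* Write $e=e_k$. Let $O$ be the lift of $o_k$ whose vertex $v_b$ is $\tilde p$, and let $F_k$ be given by (2) for $O$. Then $F_k(z_b)=P$.

Draw a short arc in $o_k$ near $v_T$ from the edge $v_Tv_b$ to the edge $v_Tv_d$. Draw another near $v_B$ from $v_Bv_a$ to $v_Bv_c$. In $M$ each arc closes up to a small circle around one strand. It passes between the strands in the direction of the other strand, so it links $K$ with sign $e$.

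Join these circles to $p^+$ inside $o_k$, along the edges $v_bv_T$ and $v_bv_B$ respectively. These edges descend vertically from $p^+$ to the over-strand and to $b$. The resulting loops are therefore $m_k^e$ and $\widehat m_k^e$. The joining paths and the arcs lift into $O$. Hence, on the edges of $O$,
$$m_k^e\cdot(v_Tv_b)=v_Tv_d,\qquad \widehat m_k^e\cdot(v_Bv_a)=v_Bv_c .$$

By equivariance, $F_k^{-1}\rho(m_k^e)F_k$ fixes $\infty$ and sends $z_b$ to $z_d$. Likewise $F_k^{-1}\rho(\widehat m_k^e)F_k$ fixes $0$ and sends $z_a$ to $z_c$. Both are parabolic by Proposition 2.2, so they equal $\tau_{z_d-z_b}$ and $\psi_k^{-1}\tau_e\psi_k$. ∎

In particular, $\rho(m_1)$ is parabolic and does not fix $P$. There is thus exactly one normalization of $(\mathcal D,\rho)$ with
$$\rho(m_1)=\tau_1,\qquad P=t_0. \tag{3}$$
This is the normalization of [KKY1, §5]. There, the lift of $o_1$ reached from $p^+$ on the right of the over-strand is placed by $\zeta\mapsto\zeta/(z_l-z_r)$, which gives (3).

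### 3.3. Wirtinger generators and cusp shape

Put $W_0=1$ and $W_n=\rho\big(m_{k_1}^{e_{k_1}}\cdots m_{k_n}^{e_{k_n}}\big)$. The Wirtinger relation at $c_k$ says that the generator of the outgoing under-segment is $m_k^{-e_k}\widehat m_km_k^{e_k}$. We start and finish on the over-arc of $m_1$, so
$$W_{n-1}\,\rho(\widehat m_{k_n})\,W_{n-1}^{-1}=\tau_1\quad(1\le n\le N),\qquad W_N\,\tau_1\,W_N^{-1}=\tau_1. \tag{4}$$
The null-homologous longitude is $\lambda=m_{k_1}^{e_{k_1}}\cdots m_{k_N}^{e_{k_N}}\,m_1^{-w(D)}$, where $w(D)=\sum_k e_k$ is the writhe [BZ, Chapter 3].

**Theorem 3.5** (Kim–Kim–Yoon). *Let $\rho$ be the holonomy of a boundary parabolic solution, normalized by (3). Then, for $1\le n\le N$,*
$$\rho(m_{k_n})=W_{n-1}^{-1}\begin{pmatrix}1+\Lambda_{k_n}\Sigma_{k_n}&-\Lambda_{k_n}\Sigma_{k_n}^2\\ \Lambda_{k_n}&1-\Lambda_{k_n}\Sigma_{k_n}\end{pmatrix}W_{n-1},$$
*and*
$$\rho(\lambda)=\begin{pmatrix}1&\Sigma_\circ-w(D)\\0&1\end{pmatrix}.$$

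*Proof.* We show by induction that $W_n(P)=t_n$, and obtain the first formula along the way. The case $n=0$ is (3). Assume $W_{n-1}(P)=t_{n-1}$, write $k=k_n$, and put
$$G=W_{n-1}F_k\psi_k^{-1}.$$
By Lemma 3.4 and (4), $G$ commutes with $\tau_1$. It is therefore a translation. It sends $\psi_k(z_b)$ to $W_{n-1}(P)=t_{n-1}$, so $G=\tau_{\Sigma_k}$ by Lemma 3.3.

Lemma 3.4 also gives $\rho(m_k^{e_k})(P)=F_k(z_d)$. Hence
$$W_n(P)=G(\psi_k(z_d))=\Sigma_k+\psi_k(z_d)=t_n,$$
which completes the induction.

Adding $e_k(z_d-z_b)$ to $\zeta$ adds $\Lambda_k$ to $1/\psi_k(\zeta)$. Therefore
$$W_{n-1}\,\rho(m_k)\,W_{n-1}^{-1}=G\,\psi_k\tau_{e_k(z_d-z_b)}\psi_k^{-1}\,G^{-1}
=\begin{pmatrix}1&\Sigma_k\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\Lambda_k&1\end{pmatrix}\begin{pmatrix}1&-\Sigma_k\\0&1\end{pmatrix},$$
and this is the first formula.

Finally, $W_N$ is a translation by (4), and it sends $t_0$ to $t_N$. By Lemma 3.3 it equals $\tau_{\Sigma_\circ}$, which gives the second formula. ∎

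**Corollary 3.6** ([KKY1, Corollary 5.15]). *The cusp shape of $\rho$, that is, the translation length of $\rho(\lambda)$, is*
$$\sum_{k=1}^N e_k\left(\frac{z_c-z_a}{z_d-z_b}-1\right).$$

*Proof.* Group the terms $\pm u$ of $\Sigma_\circ$ by crossings. The two under-ends cancel. The two over-ends give $(z_c-z_a)/(z_l-z_r)$, where $z_l-z_r=e_k(z_d-z_b)$. ∎

**Remark 3.7.** The same orbit gives the obstruction class, for which [KKY2] derives a product formula from Ptolemy coordinates. Lift $\rho$ to $\mathrm{SL}(2,\mathbb C)$ so that meridians have trace $2$, and let $A_n$ be the middle matrix in the first formula of Theorem 3.5. Then $W_n=A_n^{e_{k_n}}W_{n-1}$. Since $1+e_k\Lambda_k\psi_k(z_b)=z_d/z_b$, we have
$$A_n^{e_{k_n}}\binom{t_{n-1}}{1}=\frac{z_d}{z_b}\binom{t_n}{1}.$$
The lifted longitude therefore has trace $2\prod_k z_d/z_b$.

## 4. Examples

**Example 4.1** (Trefoil knot). Take the closure of the two-strand braid with three positive crossings. Here the segments $c,d$ at one crossing are the segments $b,a$ at the next. The values
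$$(z_a,z_b,z_c,z_d)=\left(1,3,\tfrac12,2\right),\quad\left(2,\tfrac12,-2,\tfrac32\right),\quad\left(\tfrac32,-2,3,1\right)$$
at $c_1,c_2,c_3$ satisfy (1), and every crossing label is $-1$. We have $(k_1,k_2,k_3)=(2,1,3)$ and
$$(t_0,t_1,t_2,t_3)=\left(-3,-\tfrac53,-\tfrac32,-6\right),\qquad(\Sigma_2,\Sigma_1,\Sigma_3)=(-1,-2,-3).$$
Theorem 3.5 gives, in this order,
$$\rho(m_2)=\begin{pmatrix}2&1\\-1&0\end{pmatrix},\qquad\rho(m_1)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\rho(m_3)=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$
The cusp shape is $t_3-t_0-3=-6$. This agrees with the fact that $\lambda m_1^6$ is central in the trefoil group.

**Example 4.2** (A non-alternating diagram). In Example 4.1, replace $c_1$ by three consecutive crossings of signs $+,-,+$, with values
$$\left(1,3,\tfrac12,2\right),\quad\left(\tfrac12,2,1,3\right),\quad\left(1,3,\tfrac12,2\right).$$
Each of the four new segments has two ends of the same type, with the same $z_l$ and $z_r$. So (1) holds, the four new labels vanish, and the cusp shape remains $-6$. The misprinted lines mentioned in Remark 3.2 would give the labels $\tfrac32,\,1,\,-5,\,-\tfrac{13}2$, and hence the impossible cusp shape $-15$.
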